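\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,theorem}
\usepackage{algorithm,algpseudocode}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bfu}{{\boldsymbol u}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\bfz}{{\boldsymbol z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\score}{sc}
\theorembodyfont{\normalfont\slshape}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theorembodyfont{\normalfont}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

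\begin{document}
\title{Reconstruction of Strings from a Substrings Spectrum\\ with Edit Errors and Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coded string of length $n$ is observed through the multiset of its substrings of length $L=\lceil a\log n\rceil$. An adversary removes $\tau n$ of these reads and applies up to $\delta L$ insertions and deletions to every remaining read. Earlier codes of optimal rate tolerate a fixed number of substitutions per read, and edit errors combined with losses were left open. We show that the optimal rate is $(1-\tau)\min\{1-\delta,(1-\delta-1/a)/\delta\}$ if $a(1-\delta)>1$, and zero otherwise. This holds over every alphabet when the edits in each read form $o(L)$ bursts, and for arbitrary edits in the limit of large alphabets. The result extends to coverage gaps of length linear in $L$. For arbitrary edits over a fixed alphabet, the loss in rate and the necessary increase in read length are determined within a factor $4+o(1)$ as $\delta\to0$. When $o(n)$ reads are lost, all of our achievable rates are approached by deterministic polynomial-time encoders and decoders.
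\end{abstract}

\section{Introduction}\label{sec:intro}
A shotgun sequencer does not return the DNA strand that was stored. It returns many short overlapping pieces of the strand, called \emph{reads}, in no particular order. Some pieces are never read, and those that are read may contain substitutions, insertions, and deletions. How much information can be stored under these conditions is one of the basic \emph{string reconstruction problems}.

In the noiseless version, a string $\bfx$ of length $n$ is to be recovered from its \emph{$L$-multispectrum}, the multiset of its length-$L$ substrings. This is possible whenever no substring of length $L-1$ repeats~\cite{Ukk92}. Codes built on this property have rate approaching $1$ for $L=\lceil a\log n\rceil$ and any $a>1$~\cite{GabMil19,EGYM21}. Reads taken at random locations were studied without coding in~\cite{MBT13} and with coding in~\cite{RVS22}. Ganguly, Mossel, and R\'acz~\cite{GMR16} allowed adversarial edits in such reads and recovered a random uncoded string approximately.

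Exact recovery in the worst case was studied by Chang et al.~\cite{CCEK17} and by Gabrys and Milenkovic~\cite{GabMil19}. Marcovich and Yaakobi~\cite{MY21} gave codes for a logarithmic number of lost reads and, separately, for a fixed number of substitutions per read. They asked for other parameter regimes, and above all for codes that handle edit errors together with losses. Yehezkeally et al.~\cite{YBMY23} determined the optimal rate for error-free reads with a prescribed minimum overlap. Wei, Schwartz, and Ge~\cite{WSG24} attained the same rate with a fixed number of substitutions per read, provided that a majority of the copies of each symbol is correct. Related models in which deletions or edits have been treated are the noisy substring channel~\cite{YP24}, where errors occur before the string is read, and the torn-paper channel~\cite{BMYY23,AH26}, where the pieces do not overlap.

The decoders of~\cite{GabMil19,MY21,WSG24} put the reads in order, using strings whose substrings are far apart in Hamming distance. No such strings exist for the edit distance, because a single deletion in each of two consecutive reads can make them identical.

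This paper answers the question of~\cite{MY21} with a number of edits linear in $L$ in \emph{every} read, and with no assumption on majorities. Suppose that each read suffers up to $\delta L$ insertions and deletions and that $\tau n$ reads are lost. When the edits in each read form $o(L)$ bursts, or in the limit of large alphabets, the optimal rate is
\begin{equation}\label{eq:intro}
(1-\tau)\cdot
\begin{cases}
0 & a\le \frac{1}{1-\delta},\\[2pt]
\frac{1-\delta-1/a}{\delta} & \frac{1}{1-\delta}< a< \frac{1}{(1-\delta)^2},\\[2pt]
1-\delta & a\ge \frac{1}{(1-\delta)^2}.
\end{cases}
\end{equation}
The value $1-\delta$ is the Singleton bound, which is also the optimal large-alphabet rate for a string that arrives in one piece~\cite{HS17}. Hence the order of the reads is worth nothing beyond the second threshold, while between the thresholds the adversary does better by attacking the overlaps. We also determine the rate when long runs of consecutive reads may be missing. In particular, the noiseless rate of~\cite{YBMY23} survives $o(\log n)$ arbitrary edits per read over any alphabet. The lower bound applies to any type of read error, and for $\tau=0$ it is approached in deterministic polynomial time.

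Our decoder never orders the reads. It examines candidate blocks, each several reads long, and accepts those that are sufficiently supported by the received multiset. A wrong block may draw support from many unrelated parts of the string. We bound the probability of this event by a variational quantity, and linear programming duality shows that an adversary can attain the same quantity. Several tools are classical: concatenation~\cite{For66} with an inner code of logarithmic length found by search~\cite{SZ99}, bounded independence~\cite{Jof74}, and the choice of one good representative of a message, as in guided scrambling~\cite{FGKM91}. The upper bound counts multisets, as do those of~\cite{CCEK17,YBMY23}.

Section~\ref{sec:def} defines the channel and states the main theorem. Section~\ref{sec:rec} constructs codes for a general error model, and Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:edit} applies both to edit errors. Section~\ref{sec:concl} lists what remains open.

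\section{Definitions and Preliminaries}\label{sec:def}
Let $\Sigma$ be an alphabet of fixed size $q\ge2$. All logarithms are to base $q$ unless another base is shown. We write $[n]=\{1,\dots,n\}$ and $(z)^+=\max\{z,0\}$. The length-$L$ substring of $\bfx$ that starts at position $i$ is $\bfx_{i,L}$, and the restriction of $\bfx$ to a set of positions $F$ is $\bfx_F$. Let
\[
H(z)=-z\log z-(1-z)\log(1-z),
\]
and put $\bar H(z)=H(\min\{z,1/2\})$ and $H_q(z)=H(z)+z\log(q-1)$. Recall that $\sum_{i\le zL}\binom Li\le q^{\bar H(z)L}$.

Throughout, $a>1$ and $\gamma,\tau\in[0,1)$ are constants, $n\to\infty$, and
\begin{gather*}
L=\lceil a\log n\rceil,\qquad N=n-L+1,\\
g=\max\{1,\lceil\gamma L\rceil\},\qquad t=(\tau+o(1))n .
\end{gather*}

\begin{definition}\label{def:model}
An \textbf{error model} $\cE$ assigns to every $\bfu\in\Sigma^L$ a set $\cE(\bfu)$ of strings that contains $\bfu$. Strings $\bfu,\bfv\in\Sigma^L$ are \textbf{confusable} if $\cE(\bfu)\cap\cE(\bfv)\ne\emptyset$. Let $D_L$ be the largest number of strings confusable with a single string. The \textbf{exponent} of $\cE$ is $\limsup_{L\to\infty}\frac1L\log D_L$. The model is \textbf{listable} if $\cE(\bfu)$ can be listed in time $2^{O(L)}$.
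\end{definition}

Our main interest is the \emph{edit model} $\cE_{s,b}$. A string belongs to $\cE_{s,b}(\bfu)$ if it results from replacing at most $b$ disjoint substrings of $\bfu$ by other strings, where the removed and inserted strings may be empty and have total length at most $s$. Each replacement is a \emph{burst}. Thus $\cE_{s,\infty}$ allows any $s$ insertions and deletions, and a substitution counts as two edits. These models are listable for $s\le L$.

\begin{definition}\label{def:channel}
Let $I\subseteq[N]$. A position of $[N]$ is \textbf{missed} if it is not in $I+\{0,\dots,g-1\}$. If at most $t$ positions are missed and $\bfu_i\in\cE(\bfx_{i,L})$ for all $i\in I$, then the multiset $U=\{\bfu_i\mid i\in I\}$ is a \textbf{$(t,g,\cE)$-multispectrum} of $\bfx\in\Sigma^n$. A \textbf{$(t,g,\cE)$-reconstruction code} is a subset of $\Sigma^n$ in which no two strings have a common $(t,g,\cE)$-multispectrum.
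\end{definition}

For $g=1$, any $t$ reads may be lost, as in~\cite{MY21}. For $t=0$, up to $g-1$ consecutive reads may be lost any number of times, as in~\cite{GabMil19}. Let $M_n$ be the largest size of a $(t,g,\cE)$-reconstruction code. We denote by $C^-$ and $C^+$ the lower and upper limits of $\frac1n\log M_n$.

The rate will be expressed by the following function, in which lengths are measured in units of $L$. For $S=\{z_0<\dots<z_r\}\subset\mathbb R$ and $u>0$, let
\[
\mu_u(S)=u+\sum_{i=1}^r\min\{u,z_i-z_{i-1}\}
\]
be the Lebesgue measure of $S+[0,u]$.

\begin{definition}\label{def:gamma}
For $\delta\ge0$, let $\theta=1-\delta-1/a$ and
\[
V(S)=\max_{\emptyset\ne T\subseteq S}\big\{\mu_1(T)-\delta|T|\big\}-\frac1a .
\]
If $\theta\le0$, set $\Gamma(\delta,\gamma)=0$. Otherwise, set
\[
\Gamma(\delta,\gamma)=
\begin{cases}
\inf_S V(S)/\mu_\gamma(S) & \gamma>0,\\
\min\{1-\delta,\theta/\delta\} & \gamma=0,
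\end{cases}
\]
where $S$ ranges over the nonempty finite subsets of $\mathbb R$, and $\theta/0=\infty$.
\end{definition}

One may think of $S$ as the starting points of a group of reads. Then $V(S)$ is the information that the group retains after the worst deletions, less the $\log n$ symbols needed to locate it. The denominator $\mu_\gamma(S)$ is the length for which the group accounts. Note that $\Gamma$ does not depend on $q$.

\begin{lemma}\label{lem:gamma}
Assume $\theta>0$, and let $\zeta=\max\{\frac{1-\delta}{1+\gamma},1-\frac{\delta}{1-\gamma}\}$.
\begin{enumerate}
\item For $\gamma>0$, the infimum may be restricted to \textbf{connected} sets, that is, sets whose consecutive points differ by at most $\gamma$.
\item We have
\[
\min\Big\{\zeta,\frac{\theta}{\delta+\gamma}\Big\}\le\Gamma(\delta,\gamma)\le\min\Big\{1-\delta,\frac{\theta}{\delta+\gamma}\Big\}.
\]
The two sides agree if $\delta\gamma=0$ or $\theta\le\zeta(\delta+\gamma)$.
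\item Both $\liminf_{\gamma'\downarrow\gamma}\Gamma(\delta,\gamma')$ and $\liminf_{\delta'\downarrow\delta}\Gamma(\delta',\gamma)$ are at least $\Gamma(\delta,\gamma)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Moving points closer together, in the same order, cannot increase $V$. Shortening every gap longer than $\gamma$ to $\gamma$ preserves $\mu_\gamma$. This proves 1).

Statement 2) is immediate for $\gamma=0$, so let $\gamma>0$. Let $S$ be connected, and put $\ell=\max S-\min S$, so that $\mu_\gamma(S)=\ell+\gamma$. If $\ell=\delta$, then $V(S)=\theta$. In general $|T|\ge\mu_1(T)$, so $V(S)\le(1-\delta)(\ell+1)$. Taking $\ell=\delta$ and $\ell\to\infty$ gives the upper bound.

For the lower bound, start with $T=\{\min S\}$, whose value in the definition of $V$ is $\theta$. As long as $\max S-\max T>1$, there is a point of $S$ at distance $u\in[1,1+\gamma]$ to the right of $\max T$, and also one at distance $u\in[1-\gamma,1]$. Adding such a point increases the value by $\min\{1,u\}-\delta$. For one of the two choices this is at least $\zeta u$. When the remaining distance $u'$ is at most $1$, we gain a further $(u'-\delta)^+$ by adding $\max S$ if $u'>\delta$. Since $0<\zeta\le1$, it follows that $V(S)\ge\theta+\zeta(\ell-\delta)^+$. As $\mu_\gamma(S)\le\delta+\gamma+(\ell-\delta)^+$, the lower bound follows.

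For $\gamma=0$, statement 3) follows from 2). Let $\gamma>0$. Scaling $S$ by $\gamma/\gamma'$ shows that $\Gamma(\delta,\gamma')\ge\frac{\gamma}{\gamma'}\Gamma(\delta,\gamma)$. Next, in a smallest maximizer $T$ for $V(S)$, no interval of length $1$ contains three points, since the middle one could be removed. Hence $|T|\le2\mu_1(T)\le2\mu_\gamma(S)/\gamma$. Therefore $\Gamma(\delta+\eta,\gamma)\ge\Gamma(\delta,\gamma)-2\eta/\gamma$ for $0<\eta<\theta$.
\end{IEEEproof}

The main result of the paper is the following.

\begin{theorem}\label{th:main}
Let $0\le\delta<1$, $s=\lfloor\delta L\rfloor$, and $\delta_1=\delta+2\bar H(\delta)$.
\begin{enumerate}
\item For the model $\cE_{s,b}$ with $b\to\infty$ and $b=o(L)$, over every alphabet,
\[
C^-=C^+=(1-\tau)\Gamma(\delta,\gamma).
\]
\item For the model $\cE_{s,\infty}$,
\[
(1-\tau)\Gamma(\delta_1,\gamma)\le C^-\le C^+\le(1-\tau)\Gamma(\delta,\gamma).
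\]
The difference between the two bounds tends to $0$ as $q\to\infty$.
\item If $\tau=0$, then in both cases every rate below the stated lower bound on $C^-$ is achieved with deterministic polynomial-time encoding and decoding.
\end{enumerate}
\end{theorem}

\begin{example}
For $\gamma=0$, the value $(1-\tau)\Gamma(\delta,0)$ is the expression~\eqref{eq:intro}. Take binary strings, $\tau=0$, and $0.1L$ edits per read in at most $\sqrt L$ bursts. The optimal rate is $0$ for $a=1.1$, it is $2/3$ for $a=1.2$, and it is $0.9$ for every $a\ge100/81$.
\end{example}

Table~\ref{tab:notation} collects the notation.

\begin{table}[t]
\caption{Definitions and Notations}\label{tab:notation}
\centering
\begin{tabular}{lll}\hline
Notation & Meaning & Reference\\\hline
$n$, $L$, $N$ & String length, read length, $n-L+1$ & Sec.~\ref{sec:def}\\
$t$, $g$ & Missed positions, allowed read spacing & Def.~\ref{def:channel}\\
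$\cE_{s,b}$ & At most $s$ edits in at most $b$ bursts & Sec.~\ref{sec:def}\\
$D_L$ & Largest number of confusable strings & Def.~\ref{def:model}\\
$C^-$, $C^+$ & Limits of the optimal rate & Sec.~\ref{sec:def}\\
$V$, $\Gamma$ & Value of a group of reads, rate function & Def.~\ref{def:gamma}\\
$B$, $w$ & Block length, size bound for witnesses & Sec.~\ref{sec:constraints}\\
$\score(\bfy,\bfx)$ & Score of a block $\bfy$ in $\bfx$ & Sec.~\ref{sec:constraints}\\
$\Phi$ & Number of violations & Sec.~\ref{sec:alg}\\\hline
\end{tabular}
\end{table}

\section{Reconstructing an Incomplete and Erroneous Multispectrum}\label{sec:rec}
In this section $\cE$ is an arbitrary error model of exponent at most $\delta$. We prove two theorems, one on the size of codes and one on efficient codes.

\begin{theorem}\label{th:size}
It holds that $C^-\ge(1-\tau)\Gamma(\delta,\gamma)$.
\end{theorem}

\begin{theorem}\label{th:efficient}
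Assume that $\cE$ is listable. For every constant $R$ with $0<R<(1-\sqrt\tau)^2\,\Gamma(\delta,\gamma)$ and all large $n$, there is a $(t,g,\cE)$-reconstruction code of rate at least $R$ that is constructed, encoded, and decoded deterministically in time polynomial in $n$.
\end{theorem}

We may assume $\theta>0$. Fix a rational $\gamma'\in(\gamma,1)$ and an integer $\kappa\ge3$, and let $\Gamma'=\Gamma(\delta,\gamma')$, which is positive by Lemma~\ref{lem:gamma}. At the end, $\gamma'$ will tend to $\gamma$ and $\kappa$ to infinity.

\subsection{Reconstruction Constraints}\label{sec:constraints}
Set
\[
B=\kappa L,\quad \epsilon=(\gamma'-\gamma)/2,\quad w=\lceil\kappa/\epsilon\rceil,\quad W=wL.
\]
Note that $w$ is a constant. A \emph{block} is a string $\bfy\in\Sigma^B$. For $J\subseteq[B-L+1]$, let
\[
\cov(J)=\big|J+\{0,\dots,g-1\}\big|\le B.
\]
A string $\bfz$ \emph{explains} $(\bfy,J)$ if, for each $j\in J$, the string $\bfy_{j,L}$ is confusable with some length-$L$ substring of $\bfz$. The \emph{score} $\score(\bfy,\bfx)$ is $\cov(J)$ for the largest set $J$ such that $\bfx$ explains $(\bfy,J)$.

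The constraint on a codeword will be that few wrong blocks have a high score in it. We first check that correct blocks are well covered by any admissible set of reads.

\begin{claim}\label{cl:true}
Let $I\subseteq[N]$ and $1\le i\le n/B$. Let $t_i$ be the number of missed positions among $(i-1)B+1,\dots,iB$, and let
\[
I_i=\{j\in[B-L+1]\mid (i-1)B+j\in I\}.
\]
Then $\cov(I_i)\ge B-2L-t_i$.
\end{claim}
\begin{IEEEproof}
If $g\le j\le B-L+1$ and position $(i-1)B+j$ is not missed, then $j\in I_i+\{0,\dots,g-1\}$. The range of $j$ has at least $B-2L$ elements.
\end{IEEEproof}

Some blocks, such as periodic ones, may be unusually easy to explain. The next definition removes them.

\begin{definition}
For $J\subseteq[B-L+1]$ with $1\le|J|\le w$, let $\pi_J(\bfy)$ be the probability that a uniformly random $\bfz\in\Sigma^W$ explains $(\bfy,J)$. Let $\bar\pi_J$ be the average of $\pi_J(\bfy)$ over $\bfy\in\Sigma^B$. A block $\bfy$ is \textbf{typical} if $\pi_J(\bfy)\le B^{w+1}\bar\pi_J$ for all such $J$.
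\end{definition}

\begin{claim}\label{cl:typical}
At most a fraction $1/B$ of the blocks is not typical. For typical $\bfy$ and $1\le|J|\le w$,
\[
\pi_J(\bfy)\le \frac1n\, q^{-LV(J/L)+o(L)},
\]
where $J/L=\{j/L\mid j\in J\}$ and the $o(L)$ term is uniform in $\bfy$ and $J$.
\end{claim}
\begin{IEEEproof}
There are at most $B^w$ sets $J$, so the first statement follows from Markov's inequality.

Let $T\subseteq J$ be such that $T/L$ is a maximizer for $V(J/L)$, and fix $\bfz$. If $\bfz$ explains $(\bfy,J)$, then each $\bfy_{j,L}$ with $j\in T$ is one of at most $WD_L$ strings. These substrings determine $L\mu_1(T/L)$ symbols of $\bfy$. Since $D_L\le q^{\delta L+o(L)}$ and $|T|\le w$,
\[
\bar\pi_J\le(WD_L)^{|T|}q^{-L\mu_1(T/L)}\le q^{-LV(J/L)-L/a+o(L)}.
\]
Finally, $q^{L/a}\ge n$ and $B^{w+1}=q^{o(L)}$.
\end{IEEEproof}

A high score always has a short certificate, which we now define.

\begin{definition}
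A \textbf{witness} is a nonempty list $(J_1,F_1),\dots,(J_r,F_r)$ with the following properties. The $J_i$ are disjoint nonempty subsets of $[B-L+1]$ of total size at most $w$. The $F_i$ are disjoint intervals of $[n]$, each of length at most $W$. The \textbf{weight} of the witness is $L\mu_{\gamma'}\big(\bigcup_iJ_i/L\big)$. The witness \textbf{holds} for $(\bfy,\bfx)$ if $\bfx_{F_i}$ explains $(\bfy,J_i)$ for every $i$.
\end{definition}

\begin{claim}\label{cl:witness}
For $n$ large enough, if $\score(\bfy,\bfx)\ge c>0$, then some witness of weight at least $c$ holds for $(\bfy,\bfx)$.
\end{claim}
\begin{IEEEproof}
Suppose that $\bfx$ explains $(\bfy,J)$ and $\cov(J)\ge c$. Choose $j_1=\min J$, and let $j_{i+1}$ be the least element of $J$ that is at least $j_i+\epsilon L$. This yields $J'\subseteq J$ with $|J'|\le w$. Each $j\in J$ lies in some interval $[j_i,j_i+\epsilon L)$, and $\epsilon L+g\le\gamma'L$. Hence $J+[0,g]\subseteq J'+[0,\gamma'L]$, and so $L\mu_{\gamma'}(J'/L)\ge\cov(J)$.

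For each $j\in J'$, pick an interval of $[n]$ of length $L$ on which $\bfx$ is confusable with $\bfy_{j,L}$. Let $F_1,\dots,F_r$ be the maximal intervals of their union. Let $J_i$ consist of those $j$ whose interval lies in $F_i$.
\end{IEEEproof}

The sets $J_i$ may interleave, and the reads within one interval $F_i$ may be used in any order and with any alignment. The following estimate covers all of these possibilities.

\begin{lemma}\label{lem:key}
There is a nonnegative $\lambda=o(L)$ with the following property. For every typical $\bfy$, every $c>0$, and a uniformly random $\bfx\in\Sigma^n$, the expected number of witnesses of weight at least $c$ that hold for $(\bfy,\bfx)$ is at most $q^{-\Gamma'c+\lambda}$.
\end{lemma}
\begin{IEEEproof}
There are $B^{O(1)}=q^{o(L)}$ choices for $(J_1,\dots,J_r)$. Fix one of weight at least $c$. Each $F_i$ can be chosen in at most $nW$ ways. The strings $\bfx_{F_i}$ are independent and uniform, because the intervals are disjoint. A string that explains $(\bfy,J_i)$ still does so after it is extended to length $W$. Thus the witness holds with probability at most $\prod_i\pi_{J_i}(\bfy)$. By Claim~\ref{cl:typical}, the expected number of witnesses that hold with these sets $J_i$ is at most
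\[
\prod_{i=1}^r nW\pi_{J_i}(\bfy)\le q^{-L\sum_iV(J_i/L)+o(L)}.
\]
By the definition of $\Gamma'$ and the subadditivity of $\mu_{\gamma'}$,
\[
L\sum_iV(J_i/L)\ge\Gamma'L\sum_i\mu_{\gamma'}(J_i/L)\ge\Gamma'c .
\]
This proves the lemma.
\end{IEEEproof}

\subsection{Cardinality Analysis}
\begin{IEEEproof}[Proof of Theorem~\ref{th:size}]
Let $m=\lfloor n/B\rfloor$. Regard a string of length $n$ as $m$ blocks followed by fewer than $B$ symbols. Call $\bfx\in\Sigma^n$ \emph{good} if it satisfies two conditions.
\begin{enumerate}
\item At most $4m/B$ of its blocks are not typical.
\item For each $c\in[B]$, at most $4Bq^{B-\Gamma'c+\lambda}$ typical blocks $\bfy\in\Sigma^B$ satisfy $\score(\bfy,\bfx)\ge c$.
\end{enumerate}
By Claims~\ref{cl:typical} and~\ref{cl:witness}, Lemma~\ref{lem:key}, and Markov's inequality, a random string fails each condition with probability at most $1/4$. Hence there are at least $q^n/2$ good strings.

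Fix a good $\bfx$, and let $\bfx'$ be a good string that has a $(t,g,\cE)$-multispectrum in common with $\bfx$. Let $I$ be the set of positions at which $\bfx'$ was read. For $i\in I$, the substring $\bfx'_{i,L}$ is confusable with a substring of $\bfx$. Define $c_i$ to be the score in $\bfx$ of the $i$-th block of $\bfx'$ if that block is typical, and $0$ otherwise. Claim~\ref{cl:true} and Condition~1 give
\[
\sum_{i=1}^m c_i\ge m(B-2L)-t-4m=(1-2/\kappa-\tau+o(1))n .
\]
There are at most $(B+1)^m$ vectors $(c_1,\dots,c_m)$. Given this vector, the $i$-th block of $\bfx'$ has at most $4Bq^{B-\Gamma'c_i+\lambda}$ possible values. This follows from Condition~2 if $c_i>0$, and it is trivial if $c_i=0$. Since $m(\lambda+\log B)=o(n)$, the number of strings $\bfx'$ is at most
\[
q^{\,n-\Gamma'(1-2/\kappa-\tau)n+o(n)}.
\]
A greedy choice among the good strings yields a code of rate at least $\Gamma'(1-2/\kappa-\tau)-o(1)$. Let $\kappa\to\infty$ and $\gamma'\downarrow\gamma$, and apply Lemma~\ref{lem:gamma}.
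\end{IEEEproof}

\subsection{Encoding and Reconstruction Algorithms}\label{sec:alg}
We now prove Theorem~\ref{th:efficient}. The maximum of $(1-\tau/\sigma)(1-\sigma)$ over $\tau<\sigma<1$ is $(1-\sqrt\tau)^2$, understood as a supremum when $\tau=0$. By Lemma~\ref{lem:gamma}, we can therefore choose $\gamma'$, $\kappa$, and rationals $\sigma\in(\tau,1)$ and $\rho$ such that $(1-\tau/\sigma)\rho>R$ and
\[
\frac1{a\kappa}<\rho<\Gamma'\Big(1-\sigma-\frac2\kappa\Big)-\frac1{a\kappa}.
\]
In this subsection, let
\begin{gather*}
m=\lceil n/B\rceil,\qquad c^*=B-2L-\lceil\sigma B\rceil,\\
k=w(w+1)+1,\qquad K=m-\Big\lceil\frac{2m}B+\frac t{\sigma B}\Big\rceil-3 .
\end{gather*}
Let $\F$ be a field whose size $Q$ is a power of two with $\log Q=\rho B+O(1)$. Since $m\le n\le q^{B/(a\kappa)}$, for large $n$ we have $c^*>0$, $Q\ge m$, and
\begin{equation}\label{eq:param}
mQ\,q^{-\Gamma'c^*+\lambda}\le1 .
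\end{equation}
Fix distinct elements $\alpha_1,\dots,\alpha_m\in\F$. The outer code is the Reed--Solomon code of dimension $K$ with these evaluation points.

An \emph{inner map} is a function $f:[m]\times\F\to\Sigma^B$. For $\bfv\in\F^m$, let $\bfx(f,\bfv)$ be the length-$n$ prefix of the concatenation $f(1,v_1)\circ\dots\circ f(m,v_m)$. We denote by $\Phi(f,\bfv)$ the total number of \emph{violations} of the following two kinds.
\begin{enumerate}
\item An index $i$ such that $f(i,v_i)$ is not typical.
\item A triple $(i,v,\omega)$ such that $v\ne v_i$, the block $f(i,v)$ is typical, and $\omega$ is a witness of weight at least $c^*$ that holds for $(f(i,v),\bfx(f,\bfv))$.
\end{enumerate}
The function $\Phi$ is a sum of polynomially many indicators, one for each $i$ and one for each $(i,v,\omega)$. A witness has at most $w$ intervals, and each of them meets at most $w+1$ blocks. Consequently,
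\begin{itemize}
\item[$(\ast)$] each indicator depends on a fixed set of at most $k$ entries of $\bfv$, and, once $\bfv$ is given, on at most $k$ values of $f$.
\end{itemize}
Since $q^W$ and $q^B$ are polynomial in $n$ and $\cE$ is listable, typicality and all the indicators can be evaluated in polynomial time.

\begin{claim}\label{cl:inner}
One can find in polynomial time an inner map $f^*$ such that the average of $\Phi(f^*,\bfv)$ over $\bfv\in\F^m$ is at most $m/B+1$.
\end{claim}
\begin{IEEEproof}
Fix $\bfv$, and let the values of $f$ be independent and uniform. Then $\bfx(f,\bfv)$ is uniform, and it is independent of $f(i,v)$ for $v\ne v_i$. Claim~\ref{cl:typical}, Lemma~\ref{lem:key}, and~\eqref{eq:param} give
\begin{equation}\label{eq:mean}
\mathbb E_f\,\Phi(f,\bfv)\le m/B+1 .
\end{equation}
By $(\ast)$, this bound remains true if the values of $f$ are only $k$-wise independent and uniform.

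There is such a family $\cH$ of polynomial size~\cite{Jof74}. Write $q$ as a product of prime powers $q_l$, and identify $\Sigma^B$ with $\prod_l\F_{q_l}^B$. Let $B'=\max\{B,\lceil\log_2(mQ)\rceil\}$. For each $l$, embed $[m]\times\F$ in the field with $q_l^{B'}$ elements. Evaluate a random polynomial of degree less than $k$ over this field, independently for each $l$, and keep $B$ coordinates in a fixed basis. The family has $q^{kB'}=n^{O(1)}$ members.

Averaging~\eqref{eq:mean} over $\bfv$ shows that some $f^*\in\cH$ has the required property. By $(\ast)$, the average over $\bfv$ of one indicator is computed by trying $Q^k$ assignments. Hence $f^*$ is found by searching through $\cH$.
\end{IEEEproof}

The map $f^*$ does not depend on the message. Algorithm~\ref{alg:enc} stores the message in the high coefficients of a polynomial and uses the $k$ low coefficients to keep the number of violations small. The decoder, Algorithm~\ref{alg:dec}, does not need to be told which choice was made.

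\begin{algorithm}[t]
\caption{Encode$(p_k,\dots,p_{K-1})$}\label{alg:enc}
\begin{algorithmic}[1]
\Require A message $(p_k,\dots,p_{K-1})\in\F^{K-k}$
\Ensure A string $\bfx\in\Sigma^n$
\For{every $(p_0,\dots,p_{k-1})\in\F^k$}
\State Set $v_i=\sum_{j<K}p_j\alpha_i^j$ for all $i\in[m]$
\If{$\Phi(f^*,\bfv)\le m/B+1$}
\State \Return $\bfx(f^*,\bfv)$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Reconstruct$(U)$}\label{alg:dec}
\begin{algorithmic}[1]
\Require A $(t,g,\cE)$-multispectrum $U$ of a codeword
\Ensure The message $(p_k,\dots,p_{K-1})$
\For{every $i\in[m]$}
\For{every $v\in\F$ such that $\bfy=f^*(i,v)$ is typical}
\State $J=\{j\in[B-L+1]\mid\cE(\bfy_{j,L})\cap U\ne\emptyset\}$
\State Accept $v$ for $i$ if $\cov(J)\ge c^*$
\EndFor
\State If exactly one $v$ was accepted for $i$, set $\hat v_i=v$; otherwise mark $\hat v_i$ as erased
\EndFor
\State Decode $(\hat v_1,\dots,\hat v_m)$ in the outer code\label{step:rs}
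\State \Return the coefficients $p_k,\dots,p_{K-1}$
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{cl:enc}
Algorithm~\ref{alg:enc} returns a string for every message.
\end{claim}
\begin{IEEEproof}
If $(p_0,\dots,p_{k-1})$ is uniformly random, then any $k$ entries of $\bfv$ are independent and uniform, whatever the message. By $(\ast)$ and Claim~\ref{cl:inner}, the mean of $\Phi(f^*,\bfv)$ is at most $m/B+1$.
\end{IEEEproof}

\begin{lemma}\label{lem:dec}
If $U$ is a $(t,g,\cE)$-multispectrum of an output of Algorithm~\ref{alg:enc}, then Algorithm~\ref{alg:dec} returns the encoded message.
\end{lemma}
\begin{IEEEproof}
Let $\bfx=\bfx(f^*,\bfv)$ be the codeword. Call $i$ \emph{bad} if it occurs in a violation. There are at most $m/B+1$ bad indices.

Suppose that $v\ne v_i$ is accepted for $i$. Every read in $U$ belongs to $\cE(\bfu)$ for some substring $\bfu$ of $\bfx$. Hence $\score(f^*(i,v),\bfx)\ge c^*$, and $i$ is bad by Claim~\ref{cl:witness}. On the other hand, if $i<m$ is not bad and $t_i\le\sigma B$, then $v_i$ is accepted by Claim~\ref{cl:true}.

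So errors occur only at bad indices. Any other erasure occurs at $i=m$, or at one of the at most $t/(\sigma B)$ indices with $t_i>\sigma B$. Twice the number of errors plus the number of erasures is thus at most
\[
2(m/B+1)+\frac{t}{\sigma B}+1\le m-K .
\]
A Reed--Solomon decoder corrects such a pattern in polynomial time~\cite{Roth06}, so Step~\ref{step:rs} succeeds.
\end{IEEEproof}

Both algorithms run in polynomial time, and the rate is
\[
\frac{(K-k)\log Q}{n}=\Big(1-\frac\tau\sigma\Big)\rho+o(1)>R .
\]
Together with Claims~\ref{cl:inner} and~\ref{cl:enc} and Lemma~\ref{lem:dec}, this proves Theorem~\ref{th:efficient}.

\begin{remark}\label{rem:dup}
Lemma~\ref{lem:dec} uses only two properties of $U$. Every element of $U$ lies in $\cE(\bfx_{i,L})$ for some $i$, and the set of all $i$ with $\cE(\bfx_{i,L})\cap U\ne\emptyset$ misses at most $t$ positions. In particular, a substring may be read many times, with different errors each time.
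\end{remark}

\section{Upper Bounds on the Rate}\label{sec:upper}
This section proves two upper bounds. The first uses only deletions and matches Theorem~\ref{th:size}. The second uses scattered substitutions and can be stronger for small alphabets.

\subsection{Bursts of Deletions}
\begin{theorem}\label{th:upper}
Let $0\le\delta<1$, $s=\lfloor\delta L\rfloor$, and $b\to\infty$. For the model $\cE_{s,b}$, it holds that $C^+\le(1-\tau)\Gamma(\delta,\gamma)$.
\end{theorem}

The adversary splits the reads into groups and makes every group depend on as few symbols as possible.

\begin{definition}
A \textbf{pattern} is a triple $(P,J,Z)$, where $J\subseteq\{0,\dots,P-1\}\subseteq J+\{0,\dots,g-1\}$ and $Z\subseteq J+\{0,\dots,L-1\}$, with the following property. For every $j\in J$, the window $\{j,\dots,j+L-1\}$ has at most $s$ positions outside $Z$, and they form at most $b$ runs.
\end{definition}

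\begin{lemma}\label{lem:pattern}
Given a pattern with $P=\Theta(L)$ for every large $n$,
\[
\frac1n\log M_n\le(1-\tau)\frac{(|Z|-L/a)^+}{P}+o(1).
\]
\end{lemma}
\begin{IEEEproof}
Let $m=\lfloor(N-t)/P\rfloor$. For $0\le i<m$ and $j\in J$, the adversary reads the substring at position $1+iP+j$ and deletes its symbols outside $1+iP+Z$. It also supplies the error-free reads at the positions $mP+1,\dots,N-t$. No position of $[N-t]$ is missed, so the result is a $(t,g,\cE_{s,b})$-multispectrum.

This multispectrum is determined by the multiset of the $m$ strings $\bfx_{1+iP+Z}$ and by at most $P+L$ further symbols. Distinct codewords must give distinct multispectra. Therefore
\[
M_n\le q^{P+L}\binom{q^{|Z|}+m-1}{m}\le q^{P+L}\Big(e+\frac{e\,q^{|Z|}}{m}\Big)^m .
\]
The lemma follows from $m=(1-\tau+o(1))n/P$ and $\log m=L/a-o(L)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:upper}]
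First let $\gamma=0$, so that $g=1$. For a fixed integer $h\ge0$, take $P=hL+s+1$ and $J=\{0,\dots,P-1\}$. Let $Z$ consist of the positions in $J+\{0,\dots,L-1\}$ whose residue modulo $L$ is at least $s$. Every window has exactly $s$ positions outside $Z$, in at most two runs, and $|Z|=(h+1)(L-s)$. If $h+\delta>0$, then Lemma~\ref{lem:pattern} gives
\[
C^+\le(1-\tau)\frac{\big((h+1)(1-\delta)-1/a\big)^+}{h+\delta}.
\]
Letting $h\to\infty$, and also taking $h=0$ if $\delta>0$, proves the theorem in this case.

Now let $\gamma>0$, and fix a connected set $S$ with $\min S=0$. Put $J=\{\lfloor zL\rfloor\mid z\in S\}$ and $P=\max J+g$. Consecutive elements of $J$ differ by at most $g$, and $P=L\mu_\gamma(S)+O(1)$. Let $Y_j=\{j,\dots,j+L-1\}$ and $Y=\bigcup_{j\in J}Y_j$. The endpoints of the windows cut $Y$ into at most $2|S|$ intervals $X$, each of which is contained in or disjoint from every window. We delete the first $d_X$ positions of each $X$, where the numbers $d_X$ maximize $\sum_Xd_X$ subject to
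\[
0\le d_X\le|X|,\qquad \sum_{X\subseteq Y_j}d_X\le s\quad(j\in J).
\]
Each window contains a set of consecutive intervals $X$, so the constraint matrix is totally unimodular. Hence this linear program and its dual both have integral optimal solutions~\cite[Ch.~19]{Sch86}.

The dual minimizes $s\sum_jy_j+\sum_X|X|u_X$ over $y_j,u_X\ge0$, subject to $u_X+\sum_{j:X\subseteq Y_j}y_j\ge1$ for all $X$. An integral optimum may be taken to have values in $\{0,1\}$. It selects a set $T\subseteq J$ of windows and pays for every position outside them. Thus
\[
\max\sum_Xd_X=\min_{T\subseteq J}\Big\{s|T|+|Y|-\Big|\bigcup_{j\in T}Y_j\Big|\Big\}.
\]
Since $s<L$, the empty set does not attain this minimum. The set $Z$ of the remaining positions satisfies
\[
|Z|=\max_{\emptyset\ne T\subseteq J}\Big\{\Big|\bigcup_{j\in T}Y_j\Big|-s|T|\Big\}=L\Big(V(S)+\frac1a\Big)+O(1).
\]
Every window has at most $2|S|$ deleted runs, so $(P,J,Z)$ is a pattern for large $n$. Lemma~\ref{lem:pattern} yields
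\[
C^+\le(1-\tau)\,(V(S))^+/\mu_\gamma(S).
\]
If $\theta\le0$, take $S=\{0\}$. Otherwise, take the infimum over $S$ and apply Lemma~\ref{lem:gamma}.
\end{IEEEproof}

\subsection{Scattered Substitutions}
\begin{lemma}\label{lem:cover}
Let $0<\delta<1$, $s=\lfloor\delta L\rfloor$, and $\delta_0=H_q(\delta/2)$. For the model $\cE_{s,\infty}$, it holds that $C^+\le1-\delta_0$. Moreover, $C^+=0$ if $a(1-\delta_0)<1$.
\end{lemma}
\begin{IEEEproof}
Fix $0<z<\delta/2$, and let $\ell=\lfloor\sqrt L\rfloor$. There is a code of length $\ell$ and size $q^{(1-H_q(z)+o(1))\ell}$ whose Hamming covering radius is at most $z\ell$~\cite{CHLL97}. Pad $\bfx$ to a length divisible by $\ell$, replace each piece of length $\ell$ by a nearest codeword, and let $\hat\bfx$ be the length-$n$ prefix of the result. Each length-$L$ substring undergoes at most $z(L+2\ell)\le s/2$ substitutions. So the $L$-multispectrum of $\hat\bfx$ is a $(t,g,\cE_{s,\infty})$-multispectrum of $\bfx$.

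There are at most $q^{(1-H_q(z)+o(1))n}$ strings $\hat\bfx$. Their length-$L$ substrings all belong to one set, whose size $E$ is at most $q^{(1-H_q(z)+o(1))L}$. If $a(1-H_q(z))<1$, then $E\le n^{1-\Omega(1)}$, and there are at most $(n+1)^E=q^{o(n)}$ multispectra. Both statements follow as $z\to\delta/2$.
\end{IEEEproof}

\section{Codes for Edit Errors}\label{sec:edit}
It remains to bound the exponent of the edit model.

\begin{lemma}\label{lem:degree}
For the model $\cE_{s,b}$,
\[
D_L\le q^s\Bigg(\sum_{i\le\min\{s,4b\}}\binom Li\Bigg)^2 .
\]
\end{lemma}
\begin{IEEEproof}
Suppose that $\bfz$ is obtained from $\bfu$ by $d$ deletions and $i$ insertions, and from $\bfv$ by $d'$ deletions and $i'$ insertions, with at most $b$ bursts in each case. The symbols of $\bfz$ that are inserted in neither derivation form a common subsequence of $\bfu$ and $\bfv$. Since $|\bfz|=L-d+i=L-d'+i'$, its length is at least
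\[
|\bfz|-i-i'=L-\frac{d+i+d'+i'}2\ge L-s .
\]
Consider the positions of $\bfu$ outside this subsequence. Each of them is either removed by a burst applied to $\bfu$, or is carried into a string inserted in $\bfv$. The positions carried into one inserted string, together with the removed positions between them, form an interval. Hence the set in question is a union of at most $2b$ intervals, and it has at most $s$ elements. The same holds for $\bfv$.

Such a set is determined by its elements, and also by the at most $4b$ places where its indicator function changes. Finally, $\bfv$ is determined by $\bfu$, the two sets, and at most $s$ symbols.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:degree}, the exponent of $\cE_{s,b}$ is at most $\delta$ when $b=o(L)$, and that of $\cE_{s,\infty}$ is at most $\delta_1$. The lower bounds follow from Theorem~\ref{th:size}, and the upper bounds from Theorem~\ref{th:upper}. Since $\delta_1-\delta\le2/\log_2q$, Lemma~\ref{lem:gamma} gives the statement on large alphabets. Statement~3) is the case $\tau=0$ of Theorem~\ref{th:efficient}.
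\end{IEEEproof}

The next two corollaries concern arbitrary edits over a fixed alphabet, including the binary one.

\begin{corollary}\label{cor:sublinear}
For the model $\cE_{s,\infty}$ with $s=o(L)$,
\[
C^-=C^+=(1-\tau)\min\Big\{1,\frac{1-1/a}{\gamma}\Big\}.
\]
If $\tau=0$, every smaller rate is achieved in deterministic polynomial time. In particular, for every $a>1$, rates arbitrarily close to $1$ are efficiently achievable with $o(n)$ lost reads and $o(\log n)$ edits in each remaining read.
\end{corollary}
\begin{IEEEproof}
The exponent is $0$ by Lemma~\ref{lem:degree}. Apply Theorems~\ref{th:size} and~\ref{th:efficient}, and Theorem~\ref{th:upper} with $\delta=0$. Lemma~\ref{lem:gamma} evaluates $\Gamma(0,\gamma)$.
\end{IEEEproof}

\begin{remark}
In~\cite{YBMY23,WSG24}, the reads cover $\bfx$, have length \emph{at least} $L$, and consecutive reads overlap in at least $L-g$ symbols. The efficient codes of Corollary~\ref{cor:sublinear} also apply in that model, with $s=o(L)$ edits per read. Replace every read by all of its substrings of length $L-s$. Each new string is within $O(s)$ edits of a length-$L$ substring of $\bfx$. Conversely, every length-$L$ substring of $\bfx$ that lies inside a read is within $O(s)$ edits of a new string, and the starting points of these substrings miss no position. Remark~\ref{rem:dup} then applies to the model $\cE_{O(s),\infty}$, whose exponent is $0$.
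\end{remark}

\begin{corollary}\label{cor:small}
Let $\gamma=\tau=0$ and $s=\lfloor\delta L\rfloor$, and consider the model $\cE_{s,\infty}$. Let $a^*$ be the infimum of the values $a>1$ for which $C^->0$. As $\delta\to0$, the quantity $a^*-1$ lies between
\[
\Big(\frac12-o(1)\Big)\delta\log\frac1\delta\quad\text{and}\quad(2+o(1))\,\delta\log\frac1\delta .
\]
For every fixed $a>1$, so do $1-C^-$ and $1-C^+$. The lower bounds on the rate are approached in deterministic polynomial time.
\end{corollary}
\begin{IEEEproof}
Let $\delta$ be small. By Theorem~\ref{th:main}, we have $C^->0$ if $a(1-\delta_1)>1$, and $C^-\ge1-\delta_1$ if $a(1-\delta_1)^2\ge1$. Lemma~\ref{lem:cover} gives $a^*\ge1/(1-\delta_0)$ and $C^+\le1-\delta_0$. Finally, $\delta_1\sim2\delta\log(1/\delta)$ and $\delta_0\sim\frac12\delta\log(1/\delta)$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
We determined the optimal rate of worst-case reconstruction from a substrings spectrum with losses and a constant fraction of edits in every read. The result is exact over every alphabet when the edits form $o(L)$ bursts, and for arbitrary edits as the alphabet grows. The codes apply to any error model and are efficient when $o(n)$ reads are lost.

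Three questions remain. First, for a fixed alphabet and a constant fraction of scattered edits, our bounds do not meet. The lower bound is of Gilbert--Varshamov type, and the optimal rate is unknown in this regime even for a string received in one piece. Second, for $\tau>0$ the efficient codes achieve the factor $(1-\sqrt\tau)^2$, while the optimal factor $1-\tau$ is obtained only by an existence argument. Third, the degree of the polynomial running time grows as the rate approaches its limit, so the algorithms are not practical in their present form.

\end{document}
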